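# Underscreening exponents of ionic fluids from a Gaussian theory with the exact variance of the local charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The screening length of concentrated electrolytes is often fitted to $\lambda_s/\lambda_D\sim(a/\lambda_D)^n$, where $a$ is the ionic diameter and $\lambda_D$ is the Debye length. The mesoscopic theory of Ciach and Patsahan gives $n=1.5$, $2$ and $3$ in successive ranges of $a/\lambda_D$. We show that $n=3$ is only a crossover in that theory: at fixed density $n\to5$, because the variance of the local charge exceeds an exact bound. Imposing the exact variances removes the cutoff and leads to the mean spherical approximation, whose strong-coupling decay length we determine for arbitrary mixtures of charged and neutral hard spheres. For ions of equal size we obtain a formula for the local exponent, which passes through $1.5$ and $2$ and tends to $3$, with $\lambda_s/\lambda_D\simeq(a/\lambda_D)^3/8\pi^4$. This cubic law is the fastest possible growth, and it holds only for equal ionic diameters. Unequal commensurate diameters give $n=2$. For two incommensurate diameters no limiting exponent exists, and for almost every size ratio it oscillates between $5/3$ and $2$.

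## I. Introduction

Two ions cannot occupy the same place, so the local charge of an electrolyte fluctuates by a limited amount, however low the temperature. Stronger Coulomb coupling can only redistribute these fluctuations among wavelengths. If it pushes them into narrow bands of charge waves, the correlations become long-ranged. The screening length $\lambda_s$ can therefore grow while the Debye length $\lambda_D$ shrinks.

Such underscreening was observed in surface force experiments [1,2] and summarized by
$$\lambda_s/\lambda_D\sim x^n,\qquad x=a/\lambda_D,\tag{1}$$
with $n=3$. Ciach and Patsahan related it to the variance $\langle\phi^2\rangle$ of the local charge, finding $\lambda_s\propto l_B\langle\phi^2\rangle$, where $l_B$ is the Bjerrum length [3]. Solving their self-consistent equations numerically, they obtained $n=1.5$ near the Kirkwood line, then $n=2$, and $n=3$ for $2.5<x<4$ [4]. Coupling to density fluctuations changes these results little [5].

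Other approaches give other exponents. Numerical studies of the mean spherical approximation (MSA) and of related density functionals give $n\approx3/2$ [6,7]. A mean-field theory of charged shells gives $n=2$ asymptotically [8], and ion clustering produces long screening lengths at low temperature [9]. Recent neural density functional calculations find $n\approx1.5$ for the restricted primitive model (RPM), followed by a steepening, and no exponent common to different ionic structures [10]. Fits over finite ranges cannot decide which of these exponents are limiting laws.

In this work we settle that question analytically for the Gaussian theory in which the local variances are exact. In Sec. II we find the true asymptotics of the theory of Ref. [4] and show that correcting its variance leads to the MSA. The MSA [11], its solution [12,13] and the method of pole analysis [14] are classical. It is also known that at strong coupling its direct correlation functions approach the interactions of charged shells [15]. What is new here, to our knowledge, is the resulting law for $\lambda_s$ and its dependence on the ionic sizes. Section III presents the formalism. Equal diameters are treated in Sec. IV A and arbitrary mixtures in Secs. IV B–D. Section V contains the conclusions.

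## II. Variance of the local charge: exact constraints

We first consider the RPM with $a=1$ and ion density $\rho$, so that $x^2=4\pi l_B\rho$. With $V(k)=4\pi\cos k/k^2$, the equations of Ref. [4] for the inverse charge correlation function are
$$\hat C(k)=l_B[V(k)+S^R],\qquad l_BS^R=\frac1\rho+\frac{\langle\phi^2\rangle}{\rho^3},\qquad \langle\phi^2\rangle=\int_0^\pi\frac{k^2\,dk}{2\pi^2\hat C(k)}.\tag{2}$$
The minimum of $V$ is $-S_0\approx-1.61$, at $k_0\approx2.46$, where $V''=S_0(1+2/k_0^2)$. Positivity of $\hat C$ requires $t=S^R-S_0>0$, and hence
$$\langle\phi^2\rangle>S_0l_B\rho^3-\rho^2.\tag{3}$$

Let $l_B\to\infty$ at fixed $\rho$. Then $l_B\langle\phi^2\rangle\to\infty$, which forces $t\to0$. The leading poles approach $\pm k_0$, with $\lambda_s^{-1}\simeq(2t/V'')^{1/2}$. The integral in (2) is dominated by the peak at $k_0$ and gives $\lambda_s\simeq(\pi V''/k_0^2)\,l_B\langle\phi^2\rangle$, the relation found in Ref. [3]. The second equation in (2) gives $\langle\phi^2\rangle\simeq S_0l_B\rho^3$. Therefore
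$$\lambda_s\simeq1.8\,l_B^2\rho^3\propto\rho\,x^4 .\tag{4}$$
The limiting exponent of that theory is thus $n=5$, and $n=3$ is a crossover.

The growth (3) is impossible for hard spheres. The mesoscopic densities of Ref. [4] are $6/\pi$ times local volume fractions, so $|\phi(\mathbf r)|\le\rho(\mathbf r)\le6/\pi$ in every configuration. It follows that
$$\langle\phi^2\rangle\le6\rho/\pi ,\tag{5}$$
with equality when the averaging cell shrinks to a point. For $\rho=0.7$, Eq. (3) contradicts (5) when $x>5.4$.

The equality in (5) is one of a family of sum rules. Consider a mixture with densities $\rho_i$ and diameters $\sigma_i$. Attach to each particle of species $i$ a weight $w_i$ that vanishes outside its core, and let $\phi_w(\mathbf r)$ be the sum of all the weights at $\mathbf r$. At most one term of this sum is nonzero, so
$$\langle\phi_w^2\rangle=\sum_i\rho_i\int w_i^2\,d\mathbf r.\tag{6}$$
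For general pair distributions $g_{ij}$, the right side would contain the extra term $\sum\rho_i\rho_j\iint w_iw_jg_{ij}$. Thus (6) holds for all weights exactly when $g_{ij}=0$ for $r<\sigma_{ij}=(\sigma_i+\sigma_j)/2$.

If the Gaussian free energy is minimized under these constraints, the Lagrange multipliers are functions supported inside the cores. The direct correlation functions $c_{ij}$ remain Coulombic outside:
$$g_{ij}=0\quad(r<\sigma_{ij}),\qquad c_{ij}=-l_Bz_iz_j/r\quad(r>\sigma_{ij}),\tag{7}$$
where $z_i$ are the valences. This is the MSA [11]. Equation (2) also consists of the Coulomb tail and a term inside the core. The difference is that in (7) the inner term is fixed by exact sum rules, and no cutoff appears.

## III. Mathematical formalism for mixtures of charged hard spheres

We allow any finite number of species with $\sum\rho_iz_i=0$, including neutral solvent spheres. Vectors indexed by species are multiplied componentwise. We write
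$$(f,g)=\sum\rho_if_ig_i,\qquad \langle f,g\rangle=(\bar f,g),\qquad \|f\|^2=\langle f,f\rangle,$$
and $\zeta_n=\sum\rho_i\sigma_i^n$, $p=\pi/(1-\pi\zeta_3/6)>0$, $\kappa^2=\lambda_D^{-2}=4\pi l_B\|z\|^2$.

Blum's solution of (7) [13] is expressed through $\Gamma>0$, $\eta$ and a vector $X$, which satisfy
$$X=\frac{z-\eta\sigma^2}{1+\Gamma\sigma},\qquad\eta=\frac p2(\sigma,X),\qquad\Gamma^2=\pi l_B\|X\|^2.\tag{8}$$
The inverse of the matrix of structure factors is $\tilde Q(ik)\tilde Q^{T}(-ik)$, where
$$\tilde Q_{ij}(s)=\delta_{ij}-\sqrt{\rho_i\rho_j}\int_{(\sigma_j-\sigma_i)/2}^\infty e^{-sr}Q_{ij}(r)\,dr,$$
continued analytically from $\mathrm{Re}\,s>0$. With $\theta$ the unit step and $\gamma_j=2\Gamma X_j/\|X\|^2$,
$$Q_{ij}(r)=\theta(\sigma_{ij}-r)\left[(r-\sigma_{ij})q'_{ij}+\tfrac12(r-\sigma_{ij})^2q''_j\right]-z_i\gamma_j,$$
$$q'_{ij}=2p\sigma_{ij}+\tfrac12p^2\zeta_2\sigma_i\sigma_j-\Gamma X_i\gamma_j,\qquad q''_j=2p+p^2\zeta_2\sigma_j+2\eta\gamma_j.$$

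We rewrite this solution in a form suited to pole analysis. For a vector $f$, put $f_0=(1,f)$, $f_1=(\sigma,f)$, $G=(\gamma,f)$ and
$$A=2pf_0+p^2\zeta_2f_1+2\eta G,\qquad B=\sigma(\tfrac12A-\eta G)+pf_1-\Gamma XG,\qquad C=p\sigma f_1+XG.$$
Performing the integral and eliminating $z$ by (8), we find that $\tilde Q(s)$ is similar, through the diagonal matrix $\sqrt{\rho_i}\,e^{s\sigma_i/2}$, to
$$M=N+(1-e^{-s\sigma})R,\qquad Nf=f+\frac Cs+\frac{\sigma A}{s^2},\qquad Rf=-\frac B{s^2}-\frac A{s^3}.\tag{9}$$
The poles of the structure factors are given by the zeros $s\ne0$ of $\det M(s)$. The longest decay length of the pair correlations is $1/\min|\mathrm{Re}\,s|$, taken over these zeros.

Our main tool is the identity
$$\|(N+R)f\|^2-\|Rf\|^2=\|f\|^2\qquad\text{for }s=ik\neq0.\tag{10}$$
Its uncharged one-component case is the polynomial identity behind Wertheim's solution of the Percus–Yevick (PY) equation [16].

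To verify (10), note that its left side is $\|Nf\|^2+2\,\mathrm{Re}\langle Nf,Rf\rangle$, a polynomial in $1/s$ with constant term $\|f\|^2$. The coefficient of $s^{-5}$ vanishes because $\zeta_1|A|^2$ is real. With $D=\sigma A-B$, the coefficients of $s^{-1},\dots,s^{-4}$ vanish if, respectively,
$$\mathrm{Im}\langle f,C\rangle=0,\quad 2\,\mathrm{Re}\langle f,D\rangle=\|C\|^2,\quad \mathrm{Im}[\langle C,D\rangle+\bar f_0A]=0,\quad(\sigma,B)-(1,C)=\tfrac12\zeta_2A.$$
Equation (8) and neutrality give
$$(\sigma,X)=2\eta/p,\qquad(1,X)=-\eta(\zeta_2+2\Gamma/p),\qquad(X,f)=\|X\|^2G/2\Gamma.\tag{11}$$
The four conditions now follow by substitution:

1. $\langle f,C\rangle=p|f_1|^2+\|X\|^2|G|^2/2\Gamma$ is real.
2. Both sides equal $p^2\zeta_2|f_1|^2+4\eta\,\mathrm{Re}(\bar f_1G)+\|X\|^2|G|^2$.
3. The bracket equals $|A|^2/2p+2\eta(p\zeta_2+2\Gamma)\mathrm{Re}(\bar f_1G)$ plus real multiples of $|f_1|^2$ and $|G|^2$.
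4. The terms in $G$ cancel by the first two relations in (11).

Setting $G=0$ in (9) gives the PY operator $M_0=N_0+(1-e^{-s\sigma})R_0$ of the same spheres without charges. It also obeys (10). Collecting the terms in $G$, with $Y=\Gamma X$, we have $Mf=M_0f+Gv/s^2$, where
$$v(s)=Y\left(1+\frac s\Gamma-e^{-s\sigma}\right)+2\eta\left(\sigma-\frac{1-e^{-s\sigma}}s\right).\tag{12}$$
Since $G=2\Gamma^2(Y,f)/\|Y\|^2$, the determinant of this rank-one perturbation is
$$\det M=\frac{2\Gamma^2}{s^2}F(s)\det M_0,\qquad F(s)=\frac{s^2}{2\Gamma^2}+\frac{(Y,M_0^{-1}v)}{\|Y\|^2}.\tag{13}$$

## IV. Properties of the correlation functions

### A. Decay of charge correlations for equal ionic diameters

Let all ions have diameter $a=1$. The valences and the solvent are arbitrary. Then $\eta=0$, $x=2\Gamma(1+\Gamma)$, and $z$ is both a left and a right eigenvector of $M$. The charge correlations decouple, and their poles $s=-\alpha+i\omega$ satisfy the known equation [12,14]
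$$e^{-s}=P(s/\Gamma),\qquad P(u)=1+u+u^2/2.\tag{14}$$
In this subsection $\lambda_s=1/\alpha$ refers to the leading root.

Beyond the Kirkwood point $x_K\approx1.23$ there are no real roots with $\alpha>0$, so $e^\alpha>P(-\alpha/\Gamma)$ for all $\alpha>0$. Define
$$w=\left[\Gamma^2e^{2\alpha}-(\Gamma-\alpha)^2\right]^{1/2}.$$
The preceding inequality is equivalent to $2\Gamma w>|2\Gamma\alpha-\alpha^2|$. The modulus of (14) therefore has exactly one solution $\omega>0$ for each $\alpha>0$:
$$\omega^2=2\Gamma\alpha-\alpha^2+2\Gamma w,\qquad\text{that is,}\qquad|s+\Gamma|^2=\Gamma^2+2\Gamma w.\tag{15}$$

On this curve $e^sP(s/\Gamma)$ has unit modulus. Its nonreal critical points have $|s+\Gamma|=\Gamma$ and so lie off the curve. Its phase $\omega+\arg P$ therefore increases strictly from $0$ as $\alpha$ grows. The leading root is the unique point of (15) with
$$\omega+\arg P=2\pi .\tag{16}$$
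Since $\mathrm{Im}\,P=(\Gamma-\alpha)\omega/\Gamma^2$ and $P<0$ at $\alpha=\Gamma$, we have $0<\arg P<2\pi$, with $\arg P>\pi$ for $\alpha>\Gamma$. Hence $\omega<2\pi$, and $\omega<\pi$ if $\alpha>\Gamma$.

Differentiation of (14) gives
$$\Gamma\frac{ds}{d\Gamma}=\frac{2s(s+\Gamma)}{(s+\Gamma)^2+2(s+\Gamma)+\Gamma^2}.$$
Taking the real part and using (15), we obtain the local exponent $n=d\ln(\lambda_s/\lambda_D)/d\ln x$ for all $x>x_K$:
$$n=1+\frac{1+\Gamma}{1+2\Gamma}\,\frac{\mathcal N}{\mathcal D},\qquad \mathcal N=\frac{2w^2}\alpha+w-\tau-\frac{2w}\Gamma,\qquad\mathcal D=w^2+\tau^2+\frac{2w\tau}\Gamma,\tag{17}$$
where $\tau=1+\Gamma-\alpha$.

We next show that $1<n<3$ for $x\ge4$, that is, for $\Gamma\ge1$. First, $\tau>0$. Otherwise $\alpha\ge2$ and $\omega<\pi$, whereas (15) with $w\ge e^\alpha-\alpha+1$ gives $\omega^2\ge2e^\alpha-\alpha^2+2>\pi^2$. Next, expanding the exponential,
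$$w^2\ge2\alpha\Gamma(\Gamma+1)+\alpha^2.\tag{18}$$
Thus $w^2/\alpha$ exceeds both $\tau$ and $w$. This gives $\mathcal N>0$ and $n>1$.

The inequality $n<3$ means $\mu\mathcal D>\mathcal N$, where $\mu=2+2\Gamma/(1+\Gamma)\in[3,4)$. Put $E=e^\alpha$. Using $(E^2-1)/\alpha\le E^2+1$ and $w\le\Gamma E$, we find
$$\mathcal D\ge\Gamma^2E^2+2(\Gamma-\alpha)+1,\qquad\mathcal N\le2\Gamma^2(E^2+1)+\Gamma E+3\Gamma-\alpha-1.$$
Since $(\mu-2)\Gamma^2E^2-2\Gamma^2\ge\Gamma^2(E^2-1)-2\Gamma$, it follows that
$$\mu\mathcal D-\mathcal N\ge\Gamma^2(E^2-1)-\Gamma(E-1)+4-7\alpha\ge4-6\alpha+\tfrac32\alpha^2+\tfrac76\alpha^3.$$
The minimum of this cubic for $\alpha>0$ is about $0.65$, which proves $n<3$.

Finally, let $\Gamma\to\infty$. Equations (15) and (18) give $\alpha\le2\pi^4/\Gamma^4$. Then (16) gives $\omega=2\pi\Gamma/(\Gamma+1)+O(\Gamma^{-3})$, and (15) gives
$$\alpha=\frac{\omega^4}{8\Gamma^3(\Gamma+1)}\left[1+O(\Gamma^{-3})\right].$$
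Inserting this in (17), we arrive at
$$\boxed{\ \frac{\lambda_s}{\lambda_D}=\frac{x^3}{8\pi^4}\left(1+\frac1\Gamma\right)^3\left[1+O(x^{-3/2})\right],\qquad n=3-\frac3{\sqrt{1+2x}}+O(x^{-3/2}).\ }\tag{19}$$
Because $n<3$, the ratio $\lambda_s/x^2$ decreases to its limit. The cubic law $x^3/8\pi^4$ is therefore also a strict lower bound on $\lambda_s/\lambda_D$ for all $x\ge4$.

For the RPM, with the exact variance $\langle\phi^2\rangle=6\rho/\pi$, Eq. (19) reads $\lambda_s\simeq l_B\langle\phi^2\rangle/12\pi^2$. The proportionality proposed in Ref. [3] thus becomes an asymptotic law with no cutoff and a much smaller coefficient.

The following rounded values were evaluated by hand and can be checked by substitution in (14) and (17).

| $x$ | $\Gamma$ | $\alpha$ | $\omega$ | $n$ |
|---|---|---|---|---|
| 2.625 | 0.75 | 1.65 | 2.3 | 1.50 |
| 5.0 | 1.158 | 1.158 | $\pi$ | 1.61 |
| 12 | 2 | 0.617 | 4.0 | 1.84 |
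| 24 | 3 | 0.317 | 4.5 | 2.09 |
| 60 | 5 | 0.099 | 5.1 | 2.45 |
| 220 | 10 | 0.0116 | 5.7 | 2.80 |

The exponent changes very slowly at small $x$, which explains why fits to the MSA gave $3/2$ [6].

### B. Decay of correlations for arbitrary diameters

We now fix all $\rho_i$, $\sigma_i$, $z_i$ and let $l_B\to\infty$. Charge and density correlations are coupled, and $\lambda_s$ denotes the longest decay length. The signs $\lesssim$ and $\asymp$ mean one-sided and two-sided bounds with constants independent of $l_B$.

From (8), $\Gamma\to\infty$, and $\eta$ and $X$ are $O(1/\Gamma)$. Equation (11) then gives
$$\eta=O(\Gamma^{-2}),\qquad Y=z/\sigma+O(\Gamma^{-1}),\qquad(\sigma,Y)=O(\Gamma^{-1}),\qquad\Gamma^2\asymp\kappa .\tag{20}$$
For neutral species $Y_i=O(\Gamma^{-2})$.

Let $\sigma_{\max}$ be the largest ionic diameter, and define
$$W(k)=\left(\frac k\Gamma\right)^4+\sum_{i:\,z_i\ne0}\sin^2\frac{k(\sigma_i+1/\Gamma)}2,\qquad W_*=\min_{k\ge\pi/\sigma_{\max}}W(k).$$
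We shall prove that
$$\boxed{\ 1/\lambda_s\asymp W_*.\ }\tag{21}$$
In words, a charge wave is weakly damped only if every enlarged diameter $\sigma_i+1/\Gamma$ is close to a whole number of wavelengths.

Suppose there are $d$ distinct ionic diameters. For $d\geq2$ and any $Q\geq1$, Dirichlet's theorem [17] gives an integer $1\le q\le Q$ such that all the sines are $O(Q^{-1/(d-1)})$ at $k=2\pi q/(\sigma_{\max}+1/\Gamma)$. We choose $Q=\Gamma^{(2d-2)/(2d-1)}$, and take $q=1$ if $d=1$. This gives
$$\Gamma^{-4}\lesssim W_*\lesssim\Gamma^{-4/(2d-1)}.\tag{22}$$
In particular $W_*\to0$, so only zeros close to the imaginary axis matter.

**The hard-sphere factor.** If $M_0(ik)f=0$ with $k\ne0$, then $(N_0+R_0)f=e^{-ik\sigma}R_0f$, and (10) gives $f=0$. At $s=0$,
$$M_0(0)f=f+\sigma^3A/12+p\sigma^2f_1/2,\qquad(1,M_0(0)f)=A\left(\frac1{2p}+\frac{\zeta_3}{12}\right).$$
If $M_0(0)f$ equals $0$ or $z$, then $A=0$, and $f_1$ is found by applying $(\sigma,\cdot)$. Hence $M_0(0)$ is invertible, and
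$$\left(\frac z\sigma,M_0(0)^{-1}z\right)=J-\frac{p\,(\sigma,z)^2}{2+p\zeta_3}>0,\qquad J=\sum_i\frac{\rho_iz_i^2}{\sigma_i}.\tag{23}$$
The inequality follows from $(\sigma,z)^2\le\zeta_3J$. Moreover, $M_0$ tends to the identity as $|s|\to\infty$ in any vertical strip. Thus $M_0$ and $M_0^{-1}$ are bounded in some strip $|\mathrm{Re}\,s|\le\alpha_*$, where by (13) we need only the zeros of $F$.

Near $s=0$, the function $F(s)/s$ converges uniformly as $\Gamma\to\infty$. By (23) its limit is nonzero at $s=0$. After reducing $\alpha_*$, every zero $s\ne0$ in the strip therefore has $|\mathrm{Im}\,s|\ge k_*$, for a fixed $k_*>0$.

**The damping of a zero.** Let $s=-\alpha+ik$ be such a zero, with $k\ge k_*$, and put $f=M_0^{-1}v$. The equation $F=0$ gives
$$|s|^2/\Gamma^2\lesssim\|f\|\lesssim1+|s|/\Gamma.\tag{24}$$
Hence $\varepsilon=\|f\|+|s|/\Gamma$ is bounded. For this $f$ we have $G=-s^2$ and $M(s)f=0$.

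Keep $f$ fixed and let $s'$ run along the segment from $ik$ to $s$. By (9) and (20),
$$R(s')f=-Ys^2/s'^2+O(\varepsilon),\qquad N(s')f=O(\varepsilon),$$
and their derivatives with respect to $s'$ are $O(1)$ and $O(\varepsilon)$, respectively. The left side of (10) therefore changes by $O(|\alpha|\varepsilon)$ along the segment. At $s'=ik$ it equals $\|f\|^2$. At $s'=s$, where $(N+R)f=e^{-s\sigma}Rf$, it equals
$$\sum_i\rho_i(e^{2\alpha\sigma_i}-1)|(Rf)_i|^2=2\alpha\,[J+O(\varepsilon+|\alpha|)].$$
It follows that $\|f\|^2\lesssim|\alpha|$, and then (24) gives $\varepsilon\lesssim|\alpha|^{1/4}$. We obtain the damping formula
$$\|M_0^{-1}v\|^2=2\alpha\left[J+O(|\alpha|^{1/4})\right].\tag{25}$$

By (24) and (25), the quantities $\|v\|$, $|s|^2/\Gamma^2$ and $\eta$ are all $O(|\alpha|^{1/2})$. For every ion, (12) then gives $e^{s/\Gamma}-e^{-s\sigma_i}=O(|\alpha|^{1/2})$. Thus $W(k)\lesssim|\alpha|$. When $|\alpha|$ is small this excludes $k_*\le k<\pi/\sigma_{\max}$, so $1/\lambda_s\gtrsim W_*$.

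**The existence of a zero.** From (9), for any $f$,
$$(Y,M_0f)-(Y,f)=(Y,\sigma)\left(\frac{pf_1}s+\frac A{s^2}\right)+\big(Y(1-e^{-s\sigma}),R_0f\big).$$
Using (12) and (20), we conclude that in the strip, for $|s|\ge k_*$,
$$F(s)=\frac{s^2}{2\Gamma^2}+\frac{(Y,v)}{\|Y\|^2}+O\!\left(\|v\|^2+\|v\|\frac{|s|}\Gamma\right).\tag{26}$$

Take $k\ge\pi/\sigma_{\max}$ with $W(k)=b^2$ small. Then $k/\Gamma\le b^{1/2}$, and $e^{-ik\sigma_i}=1+ik/\Gamma+O(b)$ for the ions. Fix $K\geq1$. On the disc $|s-ik|\le Kb$, for small enough $b$,
$$v=z\,(s-ik)+O(b),\qquad F=\frac{(Y,z)}{\|Y\|^2}(s-ik)+O(b),$$
with constants independent of $K$. Since $(Y,z)\to J>0$, Rouché's theorem gives a zero in the disc when $K$ is large. At this zero $\|v\|\lesssim b$, so $\alpha\lesssim b^2$ by (25). Choosing $k$ at the minimum of $W$ completes the proof of (21).

### C. Dependence of the exponent on the size ratio

Let $\bar n=\ln(\kappa\lambda_s)/\ln\kappa$, with any fixed unit of length. Equations (20)–(22) show that every mixture is underscreened, and that none exceeds the cubic law:
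$$\kappa^{2/(2d-1)}\lesssim\lambda_s\lesssim\kappa^2.\tag{27}$$

**Unequal commensurate diameters.** Let $\sigma_0$ be the greatest common divisor of the ionic diameters. Then $W(2\pi/\sigma_0)\lesssim\Gamma^{-2}$.

Conversely, $W(k)\lesssim\Gamma^{-2}$ implies $k/\Gamma\to0$. Every ionic $k\sigma_i$ then approaches a multiple of $2\pi$, so $k=2\pi j/\sigma_0+t$ with an integer $j\geq1$ and $t\to0$. The phases in $W$ reduce to $\sigma_it+k/\Gamma$. Eliminating $t$ between two different diameters gives $W\gtrsim k^2/\Gamma^2$. Hence
$$\lambda_s\asymp\kappa,\qquad\bar n\to2.\tag{28}$$

This also shows that the cubic law requires equal diameters. If $\lambda_s\gtrsim\kappa^2$ along a sequence, the minimizing $k$ stays bounded. Any of its limit points makes all ionic $k\sigma_i$ multiples of $2\pi$, so the diameters are commensurate. By (28) they must be equal. Thus $\lambda_s/\kappa^2\to0$ whenever $d\ge2$.

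**Two incommensurate diameters.** Let $\sigma_1<\sigma_2$, with $\vartheta_\infty=\sigma_1/\sigma_2$ irrational, and put
$$\vartheta=\frac{\sigma_1+1/\Gamma}{\sigma_2+1/\Gamma}.$$
This ratio decreases continuously to $\vartheta_\infty$, with $\vartheta-\vartheta_\infty\asymp1/\Gamma$. A small value of $W$ places $k$ within $O(W^{1/2})$ of $2\pi q/(\sigma_2+1/\Gamma)$ for an integer $q\geq1$. Therefore
$$W_*\asymp\min_{q\ge1}\left[(q/\Gamma)^4+\mathrm{dist}(q\vartheta,\mathbb Z)^2\right].\tag{29}$$
Every reduced fraction $m/q$ slightly above $\vartheta_\infty$ equals $\vartheta$ at some $\Gamma\asymp(m/q-\vartheta_\infty)^{-1}$. At that $\Gamma$,
$$\min\{q^{-2},(q/\Gamma)^4\}\lesssim W_*\lesssim(q/\Gamma)^4,\tag{30}$$
because any smaller denominator leaves a distance of at least $1/q$ in (29).

Infinitely many continued-fraction convergents $m_0/q_0$ satisfy $0<m_0/q_0-\vartheta_\infty<q_0^{-2}$ [17]. For them $\Gamma\gtrsim q_0^2$, and (30) gives $W_*\lesssim\Gamma^{-2}$. Thus $\limsup\bar n\ge2$.

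For each such convergent, choose integers with $m'q_0-m_0q'=1$ and $0<q'\le q_0$. Put
$$h=\lceil q_0^{1/3}\rceil,\qquad m=(h+1)m_0+hm',\qquad q=(h+1)q_0+hq'.$$
The fraction $m/q$ is reduced, $q\asymp q_0^{4/3}$, and $m/q-m_0/q_0=h/(qq_0)\asymp q_0^{-2}$. It is reached at $\Gamma\asymp q_0^2$, where $q\asymp\Gamma^{2/3}$. Now (30) gives $W_*\asymp\Gamma^{-4/3}$. Together with (27), this proves $\liminf\bar n=5/3$.

Finally, for almost every $\vartheta_\infty$, and by Roth's theorem for every algebraic irrational, $\mathrm{dist}(q\vartheta_\infty,\mathbb Z)\gtrsim q^{-1-\epsilon}$ for each $\epsilon>0$ [17]. The minimizing $q$ in (29) obeys
$$q\lesssim\Gamma W_*^{1/4},\qquad\mathrm{dist}(q\vartheta_\infty,\mathbb Z)\lesssim W_*^{1/2}+q/\Gamma\lesssim W_*^{1/4}.$$
Hence $W_*\gtrsim\Gamma^{-4(1+\epsilon)/(2+\epsilon)}$, and $\limsup\bar n\le2$ for these ratios. In summary,
$$\liminf\bar n=\tfrac53,\qquad\limsup\bar n\ge2\tag{31}$$
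for every irrational ratio, and the upper limit equals $2$ for almost every ratio.

### D. Small size asymmetry

Consider a 1:1 salt without explicit solvent, with $\sigma_\pm=1\pm\delta$ and fixed density $\rho$. Let $x\to\infty$ and $\delta\to0$ with $\delta x$ bounded. The estimates of Sec. IV B are uniform in this limit.

Here $W_*\lesssim\Gamma^{-4}$, so the leading zero stays bounded and approaches $2\pi ij$ for an integer $j\ge1$. Each fixed $j$ has such a zero, by the Rouché argument above. From (11), $\eta=O(\delta/\Gamma^2)$ is negligible in (12).

The difference between the two components of $1+s/\Gamma-e^{-s\sigma}$ is $4\pi ij\delta\,[1+o(1)]$. By (26), their mean is $2\pi^2j^2/\Gamma^2+o(\Gamma^{-2})$. Therefore
$$v=\frac{2\pi^2j^2}{\Gamma^2}\,z+2\pi ij\delta\cdot1+o(\Gamma^{-2}).$$
At $\delta=0$, the vectors $z$ and $1$ are orthogonal eigenvectors of $M_0$. The first has eigenvalue $1$. The squared modulus of the second eigenvalue is $1/S_j$, where $S_j$ is the PY structure factor at $k=2\pi j$. From (9), with $\zeta=\pi\rho/6$,
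$$\frac1{S_j}=\left(1-\frac U{j^2}\right)^2+\frac{U'}{j^2},\qquad U=\frac{3\zeta(1+2\zeta)}{\pi^2(1-\zeta)^2},\qquad U'=\frac{9\zeta^2}{\pi^2(1-\zeta)^2}.$$
Equation (25) with $x^2\simeq4\Gamma^4$ gives $\alpha\simeq8\pi^4j^4/x^2+2\pi^2j^2\delta^2S_j$.

This is smallest for $j=1$, because $S_1\le j^2S_j$. To see this for $j\geq2$, use $(1-U/j^2)^2\le\max\{1,(1-U)^2\}$ and $4(1-U)^2+15U'/4\ge1$. The last inequality is clear for $U\le1/2$, while $U>1/2$ implies $\zeta>0.36$ and $U'>4/15$. We obtain
$$\boxed{\ \frac a{\lambda_s}\simeq\frac{8\pi^4}{x^2}+2\pi^2\delta^2S_1.\ }\tag{32}$$
Size asymmetry couples the charge wave to the density fluctuations, which damp it. The cubic growth is interrupted at $x\approx2\pi/(\delta\sqrt{S_1})$.

## V. Conclusions

The exponents $1.5$, $2$ and $3$ fitted in Ref. [4] are all crossover values in that theory. Its limiting exponent at fixed density is $5$, and its variance eventually violates the hard-core bound.

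When the local variances are exact, the cubic law becomes a true limit. For equal ionic diameters it has the coefficient $1/8\pi^4$, whatever the valences, densities and hard-sphere solvent. The exponents $1.5$ and $2$ occur on the way to it, as described by (17). Any fixed difference in ionic size destroys this law. The exponent is then $2$ for commensurate diameters, and it has no limit for two incommensurate ones. This is an analytically solved instance of the nonuniversality found numerically in Ref. [10].

These results are exact consequences of the MSA, not statements about the exact Gibbs state. At very strong coupling a real fluid freezes or separates, and the MSA does not keep $g_{ij}$ positive. In particular, the behavior (28) and (31) concerns couplings beyond those of real liquids. Its role is to delimit the scaling laws that this theory can produce.

The cubic law derived here also does not explain the surface force measurements. The decay is oscillatory, and for equal diameters the charge decay length stays below $1.7a$ throughout $4\le x\le12$. The cubic exponent follows from hard cores and Gaussian charge fluctuations alone, but the measured magnitude of $\lambda_s$ does not.
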